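\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sd}{\bigtriangleup}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\begin{document}
\title[Irregularities of distribution]{Irregularities of distribution for arbitrary measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the quadratic discrepancy of the similar copies of any set of finite positive measure, with no assumption on its boundary. The underlying estimate contains a theorem of Brandolini, Colzani and Travaglini, and it shows that discrepancy characterizes the bounded sets of finite perimeter.
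\end{abstract}
\maketitle

\section{Introduction}

It has been known since the work of Roth \cite{roth} that $N$ points cannot imitate a continuous measure too well. For boxes with sides parallel to the axes the unavoidable error is logarithmic in $N$. Schmidt \cite{schmidt} discovered that for balls it is a power of $N$. Beck \cite{beck} obtained the sharp order $N^{1-1/d}$ for the mean square error over the similar copies of a convex body in $\R^d$, and Montgomery \cite{montgomery} did the same for planar regions with piecewise $C^1$ boundary. See \cite{BC,matousek} for the general theory.

Brandolini, Colzani and Travaglini \cite{BCT22} extended these results to fractal measures and fractal boundaries. Given a probability measure $\mu$ and points $\mathcal{P}_N=\{z_1,\ldots,z_N\}$, write
\[
\mathcal{D}_N(R)=\sum_{j=1}^N\chi_R(z_j)-N\mu(R).
\]

\begin{theorem}[Brandolini, Colzani, Travaglini]\label{BCT}
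Let $\mu$ have bounded support and satisfy $\mu(B(x,t))\leqslant\kappa t^\alpha$ for all balls, where $0<\alpha\leqslant d$. Let $\Omega$ be a bounded Borel set and let $0<\beta\leqslant1$. Suppose that
\begin{equation}\label{above}
|(h+\Omega)\sd\Omega|\leqslant\kappa_1|h|^\beta
\end{equation}
for small $h$, and that
\begin{equation}\label{below}
|(t_n\Theta+\Omega)\sd\Omega|\geqslant\kappa_2t_n^\beta
\end{equation}
for a unit vector $\Theta$ and a decreasing sequence $t_n\to0$ with $t_n\leqslant\kappa_3t_{n+1}$. Then, for suitable $a,b,c>0$ and all $\mathcal{P}_N$,
\[
\int_a^b\int_{SO(d)}\int_{\R^d}|\mathcal{D}_N(x+\tau\sigma\Omega)|^2\,dx\,d\sigma\,d\tau\geqslant cN^{1-\beta/\alpha}.
\]
\end{theorem}

The closest later result known to us is due to Beretti and Gennaioli \cite{BG}. For Lebesgue measure on the torus they proved that, if $\Omega$ has finite perimeter, then the optimal mean square error is asymptotically comparable to $\Per(\Omega)N^{1-1/d}$. Their theorem also covers bounded functions of bounded variation. For related recent work see \cite{BCT25,BBM} on convex bodies, and \cite{CFFM} on power kernels and Ahlfors regular measures.

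\medskip

The arguments in \cite{BCT22,BG} rest on a lower bound for the averages of $|\widehat{\chi}_\Omega|^2$ on all large annuli, and this is where the regularity of $\Omega$ is used. For a general set there is no such bound. The Fourier transform may be negligible on long ranges of frequencies, and a point distribution can hide its irregularities there.

We show that a lower bound survives nevertheless. The order $N^{1-1/\alpha}$ holds for \emph{every} set with $0<|\Omega|<\infty$, and the range of dilations can be fixed once and for all (Theorem \ref{main}). This is a consequence of an estimate for arbitrary $\mu$ and $\Omega$ (Theorem \ref{general}), which also contains Theorem \ref{BCT}. For bounded sets and Ahlfors regular measures of dimension $\alpha>1$, the order $N^{1-1/\alpha}$ is attained exactly when the perimeter is finite (Corollary \ref{character}). Finally, (\ref{below}) without (\ref{above}) guarantees a logarithmic gain over this order, but no gain of a power (Theorems \ref{bounded} and \ref{counter}).

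\medskip

The main new tool is a form of the Cassels--Montgomery lemma \cite{montgomery} which allows gaps. The classical lemma finds a large exponential sum somewhere in a given ball. Lemma \ref{gaps} bounds the total length of the ranges of scales on which the sum is small, wherever these ranges lie.

\section{Notation and Main Results}

Throughout, $d\geqslant2$, $\mu$ is a Borel probability measure on $\R^d$, and $\Omega\subset\R^d$ is a Borel set with Lebesgue measure $0<|\Omega|<\infty$. The points $z_j\in\R^d$ are arbitrary and may be repeated. For $0<a<b$, and with $d\sigma$ the normalized Haar measure, put
\begin{gather*}
\Q_N(\Omega)=\int_a^b\int_{SO(d)}\int_{\R^d}|\mathcal{D}_N(x+\tau\sigma\Omega)|^2\,dx\,d\sigma\,d\tau,\\
\Q_N^*(\Omega)=\inf_{\mathcal{P}_N}\Q_N(\Omega).
\end{gather*}
The letters $c$ and $C$ denote positive constants which may change from line to line.

The roughness of $\Omega$ is measured by
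\[
\omega(t)=\sup_{|h|\leqslant t}|(h+\Omega)\sd\Omega|.
\]
This function is nondecreasing and at most $2|\Omega|$. By the triangle inequality,
\begin{equation}\label{subadd}
\omega(qt)\leqslant q\,\omega(t),\qquad q=1,2,\ldots
\end{equation}
The perimeter $\Per(\Omega)\in(0,+\infty]$ is the total variation of $\nabla\chi_\Omega$. It is classical (see \cite[Chapter 3]{AFP}) that
\begin{equation}\label{per}
d^{-1}\Per(\Omega)\leqslant\sup_{t>0}\frac{\omega(t)}{t}\leqslant\Per(\Omega).
\end{equation}

For a finite positive measure $\lambda$ let
\[
I_\lambda(t)=(\lambda\times\lambda)\{(x,y):|x-y|\leqslant t\}.
\]
We call $r\in(0,1]$ \emph{admissible} for $N$ if $NI_\mu(r)\leqslant\gamma$, where $\gamma>0$ is a dimensional constant fixed in Section \ref{proofs}. The assumption on $\mu$ in Theorem \ref{BCT} implies
\begin{equation}\label{dimension}
I_\mu(t)\leqslant\kappa t^\alpha\qquad(t>0).
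\end{equation}
Under (\ref{dimension}) the radius $r=\min\{1,(\gamma/(\kappa N))^{1/\alpha}\}$ is admissible.

\subsection{Discrepancy for measurable sets}

\begin{theorem}\label{main}
There is a constant $A$, depending only on $d$, with the following property. Let $b\geqslant Aa$. Then for every $\mu$, every $\Omega$, every $N$ and every admissible $r$,
\[
\Q_N^*(\Omega)\geqslant c\,I_\mu(1)^{1/d}\min\{|\Omega|,|\Omega|^{1-1/d}\}\,Nr,
\]
where $c$ depends only on $d,a,b$. In particular, if $\mu$ satisfies (\ref{dimension}), then
\[
\Q_N^*(\Omega)\geqslant c'N^{1-1/\alpha},
\]
and $c'>0$ depends on $\Omega$ only through $|\Omega|$.
\end{theorem}

The exponent is sharp, see Section \ref{upper}. To obtain more for rough sets one has to look at the distribution of $|\widehat{\chi}_\Omega|^2$ among the dyadic annuli. For $k\in\mathbb{Z}$ let
\[
V_k=\int_{2^k\leqslant|\xi|<2^{k+1}}|\widehat{\chi}_\Omega(\xi)|^2d\xi,\qquad T(k)=\sum_{l\geqslant k}V_l.
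\]
For integers $m\geqslant1$ and $j$, and real $n\geqslant0$, define
\[
\T_m(j,n)=\inf\sum_{k\geqslant j,\ k\notin\bigcup S_i}V_k.
\]
The infimum is over all finite, possibly empty, families of disjoint intervals of integers $S_i\subset[j,\infty)$ such that
\begin{equation}\label{cost}
\sum_i(\#S_i+m)\leqslant n.
\end{equation}
Thus $\T_m(j,n)$ is what is left of $T(j)$ after deleting at most $n$ annuli, when each block of deleted annuli carries an extra cost $m$.

\begin{theorem}\label{general}
There is $m_0=m_0(d)$ with the following property. Let $m\geqslant m_0$, $a=2^{-m-1}$ and $b=2^{m+1}$. Then for every $\mu$, every $\Omega$, every $N$ and every admissible $r$,
\[
\Q_N^*(\Omega)\geqslant cN\,\T_m\Big(0,\ \log_2\frac{2^{m+1}}{r\,I_\mu(1)^{1/d}}\Big),
\]
where $c$ depends only on $d$ and $m$.
\end{theorem}

\begin{corollary}\label{modulus}
Suppose that there are $\delta,\theta\in(0,1)$ such that $\omega(\delta t)\leqslant\theta\omega(t)$ for $0<t\leqslant1$. Then there are $a,b,c>0$ such that
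\[
\Q_N^*(\Omega)\geqslant cN\omega(r)
\]
for every $N$ and every admissible $r$.
\end{corollary}

Conditions (\ref{above}) and (\ref{below}) give $\omega(t)\approx t^\beta$ on $(0,1]$. Hence Theorem \ref{BCT} is a particular case of this corollary.

\subsection{Examples}

\begin{example}
Let $\Omega$ be the product of $[0,1]^{d-1}$ and a Cantor set of positive length. This set has empty interior and infinite perimeter. Theorem \ref{main} applies however the lengths of the removed intervals are chosen. It applies equally to unbounded sets of finite measure.
\end{example}

\begin{example}
Let $\Omega=\bigcup_{n\geqslant1}[2^{-n},\frac43 2^{-n}]\times[0,1]^{d-1}$. For $0<t\leqslant1$ one has
\[
\omega(t)\approx\sum_{n\geqslant1}\min\{t,2^{-n}\}\approx t\log(e/t),
\]
so no $\beta$ satisfies both (\ref{above}) and (\ref{below}). For Lebesgue measure on a cube, Corollary \ref{modulus} and Theorem \ref{upperthm} give $\Q_N^*(\Omega)\approx N^{1-1/d}\log N$ for $N\geqslant2$.
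\end{example}

\begin{example}
If $\mu$ has a density in $L^2(\R^d)$, then (\ref{dimension}) holds with $\alpha=d$ by Young's inequality. Neither the density nor the support needs to be bounded.
\end{example}

\subsection{Discrepancy and perimeter}

For bounded sets of infinite perimeter, Theorem \ref{main} can always be improved by a divergent factor.

\begin{theorem}\label{bounded}
Let $\Omega$ be bounded and let $b\geqslant Aa$.

\noindent i) There is $c=c(d,a,b,\Omega)$ such that, for every admissible $r\leqslant1/2$,
\[
\Q_N^*(\Omega)\geqslant c\,Nr\,\log(1/r)\ \omega\Big(\frac{1}{\log(1/r)}\Big).
\]
ii) If $\mu$ satisfies (\ref{dimension}), then there is $c=c(d,a,b,\alpha,\kappa)$ such that
\[
\liminf_{N\to\infty}N^{1/\alpha-1}\Q_N^*(\Omega)\geqslant c\Per(\Omega).
\]
The case $\Per(\Omega)=+\infty$ is included.
\end{theorem}

In particular, for bounded $\Omega$, (\ref{below}) and (\ref{dimension}) alone imply
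\[
\Q_N^*(\Omega)\geqslant cN^{1-1/\alpha}(\log N)^{1-\beta}.
\]
One might expect the bound $N^{1-\beta/\alpha}$ here, with (\ref{above}) a mere technicality. The next result, proved in the Appendix, shows that this is false.

\begin{theorem}\label{counter}
Let $\mu$ be Lebesgue measure on $[0,1]^d$, let $\varepsilon>0$, and let $\psi$ be a positive nondecreasing function with $\psi(0+)=0$. There is a bounded Borel set $\Omega$ such that
\begin{equation}\label{rough}
\sup_{0\leqslant u\leqslant t}|(ue_1+\Omega)\sd\Omega|\geqslant\psi(t)
\end{equation}
for all small $t$, while for every $0<a<b$ there are infinitely many $N$ with
\[
\Q_N^*(\Omega)\leqslant N^{1-1/d}(\log N)^{1+\varepsilon}.
\]
\end{theorem}

\begin{remark}
Take $\psi(t)=1/\log(e/t)$ and put $G(u)=|(ue_1+\Omega)\sd\Omega|$. Since $G(u)\leqslant G(t)+G(t+u)$, for large $n$ there is $t_n\in[4^{-n},2\cdot4^{-n}]$ with $G(t_n)\geqslant\psi(4^{-n})/2$. So this set satisfies (\ref{below}) for every $\beta>0$. For the same set Theorem \ref{bounded} gives the lower bound $cN^{1-1/d}\log N/\log\log N$. Hence the power of the logarithm in that theorem cannot be increased.
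\end{remark}

We do not know whether $A$ can be taken arbitrarily close to $1$.

\section{Upper bounds}\label{upper}

The estimates in this section come from stratified sampling, a standard method (see \cite{BC,BCCGT}). We include the proof because the Appendix needs a flexible version. Dyadic cubes are half-open, and those of generation $k$ have side $2^{-k}$.

\begin{theorem}\label{upperthm}
Let $\alpha>1$. Suppose that the support of $\mu$ meets at most $\kappa'2^{\alpha k}$ dyadic cubes of generation $k$, for every $k\geqslant0$. Then, for all $0<a<b$,
\[
\Q_N^*(\Omega)\leqslant CN\omega(N^{-1/\alpha}),
\]
with $C$ independent of $N$ and $\Omega$.
\end{theorem}

A compactly supported $\mu$ is Ahlfors regular of dimension $\alpha$ if $\mu(B(x,t))\approx t^\alpha$ for $x$ in the support and $0<t\leqslant1$. Such a measure satisfies both (\ref{dimension}) and the hypothesis above. Hence, for these measures and $\alpha>1$, Corollary \ref{modulus} is sharp, and (\ref{per}) and Theorem \ref{bounded} give the following.

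\begin{corollary}\label{character}
Let $\mu$ be Ahlfors regular of dimension $\alpha>1$ and let $b\geqslant Aa$. There are $c,C>0$ such that, for every bounded $\Omega$,
\[
c\Per(\Omega)\leqslant\liminf_{N\to\infty}\frac{\Q_N^*(\Omega)}{N^{1-1/\alpha}}\leqslant\limsup_{N\to\infty}\frac{\Q_N^*(\Omega)}{N^{1-1/\alpha}}\leqslant C\Per(\Omega).
\]
Thus $\Omega$ has finite perimeter if and only if $\Q_N^*(\Omega)=O(N^{1-1/\alpha})$ along some sequence $N\to\infty$.
\end{corollary}

\begin{lemma}\label{sampling}
Let $\mu$ have compact support $E$, and let $M_k=\sum_Q\min\{1,N\mu(Q)\}$, the sum being over the dyadic cubes of generation $k$. For all integers $j\leqslant K$,
\[
\Q_N^*(\Omega)\leqslant C\Big\{M_j\,\omega(\diam E)+\sum_{j<k\leqslant K}M_k\,\omega(2^{-k})+N\omega(2^{-K})\Big\},
\]
where $C$ depends only on $d,a,b$.
\end{lemma}

\begin{proof}
A positive measure of mass $u$ is the sum of $\lfloor u\rfloor$ probability measures and a remainder of mass less than $1$. Split in this way the restriction of $N\mu$ to each cube of generation $K$. Then, for $k=K-1,\ldots,j$, split in each cube of generation $k$ the sum of the remainders of its children.

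The remainders of generation $k$ have total mass at most $M_k$. Hence at most $M_{k+1}$ probability measures are produced in generation $k<K$. The remainders of generation $j$ have integer total mass, and we split their sum into at most $M_j$ probability measures. This gives $N\mu=\mu_1+\cdots+\mu_N$.

Choose $z_i$ independently with law $\mu_i$. The expectation of $|\mathcal{D}_N(R)|^2$ is
\[
\frac12\sum_i\iint|\chi_R(y)-\chi_R(y')|^2d\mu_i(y)d\mu_i(y').
\]
For $R=x+\tau\sigma\Omega$, the integral in $x$ of $|\chi_R(y)-\chi_R(y')|^2$ is at most $b^d\omega(|y-y'|/a)$. The lemma follows from (\ref{subadd}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{upperthm}]
Take $j=0$ and $K=\lfloor\alpha^{-1}\log_2N\rfloor$. We have $M_k\leqslant\kappa'2^{\alpha k}$ and $\omega(2^{-k})\leqslant2^{K-k}\omega(2^{-K})$, and also $\omega(\diam E)\leqslant C2^K\omega(2^{-K})$. Since $\alpha>1$, the bound in the lemma is at most $CN\omega(2^{-K})\leqslant CN\omega(N^{-1/\alpha})$.
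\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{proofs}

For a finite signed measure $\nu$, the function $x\mapsto\nu(x+\tau\sigma\Omega)$ has Fourier transform $\widehat{\nu}\,\overline{\widehat{\chi}_{\tau\sigma\Omega}}$. Plancherel's theorem and a change of variables give
\begin{multline}\label{plancherel}
\int_a^b\int_{SO(d)}\int_{\R^d}|\nu(x+\tau\sigma\Omega)|^2dx\,d\sigma\,d\tau\\
=\int_{\R^d}|\widehat{\chi}_\Omega(\eta)|^2\int_a^b\int_{SO(d)}|\widehat{\nu}(\tau^{-1}\sigma\eta)|^2d\sigma\,\tau^dd\tau\,d\eta.
\end{multline}
In this section and the next we fix $\mathcal{P}_N$ and set
\[
P=\sum_{j=1}^N\delta_{z_j},\qquad\nu=P-N\mu,\qquad s_l=2^{-dl}\int_{2^l\leqslant|\xi|<2^{l+1}}|\widehat{\nu}(\xi)|^2d\xi.
\]

\begin{lemma}\label{annuli}
If $a=2^{-m-1}$ and $b=2^{m+1}$, then
\[
\Q_N(\Omega)\geqslant c(d,m)\sum_{k\in\mathbb{Z}}V_k\sum_{|l-k|\leqslant m}s_l.
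\]
\end{lemma}

\begin{proof}
Let $S(\rho)$ be the mean of $|\widehat{\nu}|^2$ on the sphere of radius $\rho$. The inner double integral in (\ref{plancherel}) equals
\[
\int_a^bS(|\eta|/\tau)\tau^dd\tau\geqslant a^{d+1}\int_{|\eta|/b}^{|\eta|/a}S(\rho)\frac{d\rho}{\rho}.
\]
If $2^k\leqslant|\eta|<2^{k+1}$, the last range contains $[2^{k-m},2^{k+m+1}]$. In polar coordinates $s_l\leqslant C\int_{2^l}^{2^{l+1}}S(\rho)\,d\rho/\rho$, and the lemma follows.
\end{proof}

The next lemma is the positivity argument of Cassels and Montgomery, together with its standard converse.

\begin{lemma}\label{pairs}
There is $C_1=C_1(d)\geqslant1$ such that, for every finite positive measure $\lambda$ and every $t>0$,
\[
C_1^{-1}I_\lambda(t)\leqslant t^d\int_{|\xi|<1/t}|\widehat{\lambda}(\xi)|^2d\xi\leqslant C_1I_\lambda(t).
\]
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Let $\phi\geqslant0$ be smooth and radial, with integral $1$ and support in $B(0,1/8)$. Then $\widehat{\phi}$ is real and $\widehat{\phi}^{\,2}\geqslant1/2$ on the closed unit ball. Also $\phi*\phi$ is nonnegative, bounded, and supported in $B(0,1)$. The two inequalities follow from
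\begin{align*}
\int(\phi*\phi)(\xi)|\widehat{\lambda}(\xi)|^2d\xi&=\iint\widehat{\phi}(x-y)^2d\lambda(x)d\lambda(y),\\
\int\widehat{\phi}(\xi)^2|\widehat{\lambda}(\xi)|^2d\xi&=\iint(\phi*\phi)(x-y)d\lambda(x)d\lambda(y).\qedhere
\end{align*}
\end{proof}

We now fix $\gamma=1/(4C_1^2)$. Let $r$ be admissible, and for $k\in\mathbb{Z}$ define
\[
F(k)=2^{-dk}\int_{|\xi|<2^k}|\widehat{\nu}(\xi)|^2d\xi,\qquad\Gamma(k)=I_P(2^{-k})+N(2^kr)^{-d}.
\]
Here $I_P(t)$ counts the ordered pairs $(i,j)$ with $|z_i-z_j|\leqslant t$. Therefore
\begin{equation}\label{monotone}
\Gamma\text{ is nonincreasing}\qquad\text{and}\qquad\Gamma(k)\geqslant I_P(2^{-k})\geqslant N.
\end{equation}

\begin{lemma}\label{compare}
For every $k$,
\[
F(k)\leqslant4C_1\Gamma(k),\qquad\Gamma(k)\leqslant4C_1F(k)+2N(2^kr)^{-d}.
\]
\end{lemma}

\begin{proof}
Let $U=N^22^{-dk}\int_{|\xi|<2^k}|\widehat{\mu}|^2$. If $2^k\geqslant1/r$, Lemma \ref{pairs} gives $U\leqslant C_1N^2I_\mu(r)\leqslant C_1\gamma N$. If $2^k<1/r$, we enlarge the domain of integration to $|\xi|<1/r$ and obtain $U\leqslant C_1\gamma N(2^kr)^{-d}$. In both cases $U\leqslant C_1\gamma\Gamma(k)$. Applying Lemma \ref{pairs} to $P=\nu+N\mu$ we get
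\begin{gather*}
F(k)\leqslant2C_1I_P(2^{-k})+2U\leqslant4C_1\Gamma(k),\\
I_P(2^{-k})\leqslant2C_1F(k)+2C_1U\leqslant2C_1F(k)+\tfrac12\Gamma(k).
\end{gather*}
Adding $N(2^kr)^{-d}$ to the last line gives the second claim.
\end{proof}

Call an integer $l$ \emph{quiet} if $s_l\leqslant N/(8C_1)$. Along a run of quiet integers the number of close pairs has to fall at the largest possible rate. It can never rise again, and it cannot go below $N$. This is the idea of the following lemma.

\begin{lemma}\label{gaps}
Suppose that $2^{dm}\geqslant36C_1^2$. If $J_1,\ldots,J_p\subset[j,\infty)$ are disjoint finite intervals of quiet integers, then
\[
\sum_{i=1}^p(\#J_i-m)\leqslant\frac1d\log_2\frac{\Gamma(j)}{N}.
\]
\end{lemma}

\begin{proof}
Suppose that all the integers in $[x,y)$ are quiet. Then
\[
F(y)=2^{-d(y-x)}F(x)+\sum_{l=x}^{y-1}2^{-d(y-l)}s_l\leqslant2^{-d(y-x)}F(x)+\frac{N}{8C_1}.
\]
We apply Lemma \ref{compare} at $y$ and at $x$, and use $N(2^yr)^{-d}\leqslant2^{-d(y-x)}\Gamma(x)$. This yields
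\[
\Gamma(y)\leqslant(16C_1^2+2)\,2^{-d(y-x)}\Gamma(x)+\frac N2.
\]
Since $N\leqslant\Gamma(y)$, we conclude that
\[
\Gamma(y)\leqslant36C_1^2\,2^{-d(y-x)}\Gamma(x)\leqslant2^{-d(y-x-m)}\Gamma(x).
\]
Use this on each $J_i$, and use (\ref{monotone}) before, between and after these intervals. We obtain $N\leqslant\Gamma(j)\prod_i2^{-d(\#J_i-m)}$.
\end{proof}

We turn to the set $\Omega$. The next lemma is essentially known. The resulting bound $T(k)\geqslant c2^{-k}$, $k\geqslant0$, for arbitrary sets goes back to Kolountzakis and Wolff \cite{KW}, and the splitting of frequencies in the proof is the one used in \cite{BCT97,BCT22}.

\begin{lemma}\label{tails}
There is $C_2=C_2(d)\geqslant1$ such that
\[
C_2^{-1}\omega(2^{-k})\leqslant T(k)\leqslant C_2\,\omega(2^{-k})\qquad(k\in\mathbb{Z}).
\]
Consequently $T(k)\leqslant C_2^2\,2^iT(k+i)$ for every integer $i\geqslant0$.
\end{lemma}

\begin{proof}
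Let $t=2^{-k}$. We have
\begin{equation}\label{difference}
|(h+\Omega)\sd\Omega|=\int_{\R^d}|1-e^{2\pi ih\cdot\xi}|^2|\widehat{\chi}_\Omega(\xi)|^2d\xi.
\end{equation}
The mean of $|1-e^{2\pi ih\cdot\xi}|^2$ over $|h|\leqslant t$ is at least $c\min\{1,t^2|\xi|^2\}$. Hence
\[
T(k)+t^2\int_{|\xi|<1/t}|\xi|^2|\widehat{\chi}_\Omega(\xi)|^2d\xi\leqslant C\omega(t).
\]
For a positive integer $q$, (\ref{subadd}), (\ref{difference}) and this inequality give
\[
\omega(t)\leqslant q\,\omega(t/q)\leqslant q\big(4\pi^2Cq^{-2}\omega(t)+4T(k)\big).
\]
Taking $q\geqslant8\pi^2C$ we obtain $\omega(t)\leqslant8qT(k)$. The last assertion follows from (\ref{subadd}).
\end{proof}

Let $m_0$ be the least positive integer with $2^{dm_0}\geqslant36C_1^2$ and $2^{m_0}\geqslant C_2^2$, and let $A=2^{2m_0+2}$.

\begin{lemma}\label{removal}
If $m\geqslant m_0$, then $\T_m(j,n)\geqslant2^{-n}T(j)$.
\end{lemma}

\begin{proof}
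Let $S_i=[x_i,y_i)$, $1\leqslant i\leqslant p$, be listed in increasing order and satisfy (\ref{cost}). Put $y_0=j$, $x_{p+1}=\infty$ and $W_i=\sum_{y_i\leqslant k<x_{i+1}}V_k$. Then $T(y_p)=W_p$. For $0\leqslant i<p$, Lemma \ref{tails} gives
\[
T(y_i)=W_i+T(x_{i+1})\leqslant W_i+2^{\#S_{i+1}+m}\,T(y_{i+1}).
\]
Iterating, we find $T(j)\leqslant2^n(W_0+\cdots+W_p)$.
\end{proof}

\begin{lemma}\label{core}
Let $m\geqslant m_0$, $a=2^{-m-1}$ and $b=2^{m+1}$. For every $j\in\mathbb{Z}$,
\[
\Q_N(\Omega)\geqslant c(d,m)\,N\,\T_m\Big(j+m,\ \frac1d\log_2\frac{\Gamma(j)}{N}\Big).
\]
\end{lemma}

\begin{proof}
Consider the maximal intervals $J_i$ of quiet integers in $[j,\infty)$ which have at least $2m+1$ elements. By Lemma \ref{gaps} they are finite, and there are finitely many of them. Let $S_i$ be obtained from $J_i$ by deleting its first $m$ and its last $m$ elements. Then $\#S_i+m=\#J_i-m$, so Lemma \ref{gaps} gives (\ref{cost}) with $n=d^{-1}\log_2(\Gamma(j)/N)$.

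If $k\geqslant j+m$ lies in no $S_i$, then some $l$ with $|l-k|\leqslant m$ is not quiet. By Lemma \ref{annuli},
\[
\Q_N(\Omega)\geqslant\frac{cN}{8C_1}\sum_{k\geqslant j+m,\ k\notin\bigcup S_i}V_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $r\leqslant1$, Lemma \ref{pairs} gives
\[
I_\mu(1)\leqslant C_1\int_{|\xi|<1/r}|\widehat{\mu}|^2\leqslant C_1^2r^{-d}I_\mu(r)\leqslant\frac{r^{-d}}{N}.
\]
Therefore
\[
\frac{\Gamma(-m)}{N}\leqslant N+2^{dm}r^{-d}\leqslant\frac{2^{d(m+1)}}{r^dI_\mu(1)}.
\]
Apply Lemma \ref{core} with $j=-m$, noting that $\T_m(0,n)$ is nonincreasing in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The interval $[a,b]$ contains $\sqrt{ab}\,[2^{-m_0-1},2^{m_0+1}]$. Replacing $\Omega$ by $\sqrt{ab}\,\Omega$, we may assume that $a=2^{-m_0-1}$ and $b=2^{m_0+1}$. Theorem \ref{general} and Lemma \ref{removal} then give
\[
\Q_N^*(\Omega)\geqslant c\,I_\mu(1)^{1/d}\,T(0)\,Nr.
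\]
Let $k$ be the largest integer with $|B(0,2^k)|\,|\Omega|\leqslant1/2$. Since $|\widehat{\chi}_\Omega|\leqslant|\Omega|$ and $\int|\widehat{\chi}_\Omega|^2=|\Omega|$, we have $T(k)\geqslant|\Omega|/2$. If $k\geqslant0$, then $T(0)\geqslant|\Omega|/2$. If $k<0$, then Lemma \ref{tails} gives $T(0)\geqslant C_2^{-2}2^kT(k)\geqslant c|\Omega|^{1-1/d}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{modulus}]
Iterating the hypothesis and using Lemma \ref{tails}, we find $m\geqslant m_0$ such that $T(k+m)\leqslant T(k)/2$ for all $k\geqslant0$. If (\ref{cost}) holds, then there are at most $n$ integers $k$ for which $[k,k+m)$ meets $\bigcup S_i$. So some integer $k\in[0,n]$ is not among them, and
\[
\sum_{l\geqslant0,\ l\notin\bigcup S_i}V_l\geqslant T(k)-T(k+m)\geqslant\tfrac12T(k)\geqslant c\,\omega(2^{-n}).
\]
Hence $\T_m(0,n)\geqslant c\,\omega(2^{-n})$. Theorem \ref{general} and (\ref{subadd}) complete the proof.
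\end{proof}

\section{Proof of Theorem \ref{bounded}}

The Fourier transform of a bounded set is an entire function, and this limits the depth of its gaps. The following is a standard estimate of Remez type.

\begin{lemma}\label{remez}
If $\Omega\subset B(0,R)$, then for every $k\in\mathbb{Z}$
\[
V_k\geqslant|\Omega|^2\,2^{dk}e^{-C(1+R2^k)},
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
For a unit vector $\Theta$ let $g(u)=\widehat{\chi}_\Omega(2^ku\Theta)$. Then $g(0)=|\Omega|$ and $|g^{(q)}|\leqslant(2\pi R2^k)^q|\Omega|$. Let $q=\lceil96\pi eR2^k\rceil$, and let $p$ be the Taylor polynomial of $g$ at $0$ of degree $q-1$. On $[1,2]$ we have
\[
|g-p|\leqslant(4\pi eR2^k/q)^q|\Omega|\leqslant24^{-q}|\Omega|.
\]
Expand $p$ in the orthonormal Legendre polynomials of $[1,2]$. The one of degree $i$ has modulus at most $\sqrt{2i+1}\,6^i$ at $0$. Hence $|\Omega|=|p(0)|\leqslant12^q\|p\|_{L^2[1,2]}$, and so $\|g\|_{L^2[1,2]}\geqslant\frac12 12^{-q}|\Omega|$. Now square and integrate in $\Theta$.
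\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
After a dilation of $\Omega$ we may assume that $a=2^{-m-1}$ and $b=2^{m+1}$, with $m=m_0$. Let $\Omega\subset B(0,R)$ with $R\geqslant1$. We claim that, for every $t>0$,
\begin{equation}\label{two}
\Q_N(\Omega)\geqslant cN\min\Big\{\frac{r\,\omega(t)}{t},\ |\Omega|^2e^{-C(1+R/t)}r^{-d}\Big\},
\end{equation}
where $c$ and $C\geqslant1$ depend only on $d$. By passing to the power of $2$ in $[t,2t)$, it is enough to consider $t=2^{-j}$.

Suppose first that $F(j)\leqslant N(t/r)^d$. Then $\Gamma(j)\leqslant CN(t/r)^d$ by Lemma \ref{compare}. Lemmas \ref{core}, \ref{removal} and \ref{tails} give
\[
\Q_N(\Omega)\geqslant cN\,\frac rt\,T(j+m)\geqslant cN\,\frac{r\,\omega(t)}{t}.
\]
In the opposite case $\sum_{l<j}2^{dl}s_l=2^{dj}F(j)>Nr^{-d}$. Lemmas \ref{annuli} and \ref{remez} give
\[
\Q_N(\Omega)\geqslant c\sum_{l<j}V_ls_l\geqslant c|\Omega|^2e^{-C(1+R/t)}Nr^{-d}.
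\]
This proves (\ref{two}).

For i), take $t=CR/\log(1/r)$. The second term in the minimum is then at least $e^{-C}|\Omega|^2$. The first is at least $(CR)^{-1}r\log(1/r)\,\omega(1/\log(1/r))$, and this quantity is at most $2|\Omega|$. The assertion follows.

For ii), fix $t$ and take $r=(\gamma/(\kappa N))^{1/\alpha}$. For large $N$ this radius is admissible, and the minimum in (\ref{two}) is its first term. Hence the lower limit is at least $c\,\omega(t)/t$. Take the supremum over $t$ and use (\ref{per}).
\end{proof}

\section{Appendix}

We prove Theorem \ref{counter}. The set will be a limit of sets made of very thin stripes, which at coarser scales look like smooth functions. The points will be grouped in clusters. The positions of the clusters take care of the smooth function, and the points inside each cluster take care of the stripes.

Here $\mu$ is Lebesgue measure on $[0,1]^d$ and $B$ is the open unit ball. Fix $p\in(0,1)$ with $p(1+\varepsilon/2)>1$. Let $\mathcal{F}$ be the set of smooth functions $f:\R^d\to[0,1]$ with compact support in $B$ such that
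\begin{equation}\label{gevrey}
|\widehat{f}(\xi)|\leqslant Ce^{-c|\xi|^p}
\end{equation}
for some $c,C>0$ depending on $f$. It is classical that there is a smooth $\phi\geqslant0$ with integral $1$ and compact support in $B$ which satisfies (\ref{gevrey}); any such bump in the Gevrey class of order $1/p$ will do. Put $\phi_\delta(x)=\delta^{-d}\phi(x/\delta)$.

For $f\in\mathcal{F}$ and $L$ a power of $2$, let
\[
\Omega(f,L)=\{x\in\R^d:\{Lx_1\}<f(x)\},
\]
where $\{\cdot\}$ denotes the fractional part. This set lies in the support of $f$. We write $\chi_L$ for its characteristic function and $\omega_L$ for its modulus.

\begin{lemma}\label{stripes}
Let $f\in\mathcal{F}$.

\noindent 1) As $L\to\infty$ we have $\int_{|\xi_1|<L/2}|\widehat{\chi}_L-\widehat{f}|^2\to0$. In particular $\chi_L\to f$ weakly in $L^2$.

\noindent 2) We have
\[
\liminf_{L\to\infty}\ \sup_{0\leqslant u\leqslant1/L}|(ue_1+\Omega(f,L))\sd\Omega(f,L)|\geqslant\int f(1-f).
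\]
3) If $L\geqslant\max\{1,2\|\nabla f\|_\infty\}$, then $\omega_L(t)\leqslant C(d)\min\{1,Lt\}$ for all $t>0$.
\end{lemma}

\begin{proof}
1) Let $K$ be a Schwartz function on $\R$ with $\widehat{K}=1$ on $[-1/2,1/2]$ and $\widehat{K}=0$ outside $(-1,1)$. Put
\[
G_L(x)=\int_\R K(y)\,(\chi_L-f)(x-ye_1/L)\,dy.
\]
Suppose that in the integrand, including the definition of $\chi_L$, we replace $f(x-ye_1/L)$ by $f(x)$. The factor multiplying $K(y)$ then becomes $1$-periodic in $y$ with mean zero, so the integral vanishes. On each interval $n\leqslant y<n+1$ the replacement changes this factor by $O((1+|n|)/L)$ in $L^1$ norm. Hence $\|G_L\|_\infty\leqslant C/L$. Since $\|G_L\|_1\leqslant C$, we get $\|G_L\|_2\to0$. It remains to note that $\widehat{G}_L=\widehat{\chi}_L-\widehat{f}$ when $|\xi_1|<L/2$.

2) If $|\xi_1|\geqslant L/2$, the mean of $|1-e^{2\pi iu\xi_1}|^2$ over $0\leqslant u\leqslant1/L$ is at least $2-2/\pi>1$. By (\ref{difference}) the supremum is therefore at least
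\[
\int_{|\xi_1|\geqslant L/2}|\widehat{\chi}_L|^2=\int\chi_L-\int_{|\xi_1|<L/2}|\widehat{\chi}_L|^2.
\]
By 1) this tends to $\int f-\int f^2$.

3) We may assume that $Lt\leqslant1$. Suppose that $|h|\leqslant t$ and $\chi_L(x)\neq\chi_L(x-h)$. Then $|x|<2$, and one of the numbers $Lx_1$ and $Lx_1-f(x)$ lies within $2Lt$ of an integer. Both have derivative in $x_1$ between $L/2$ and $3L/2$. Hence these $x$ form a set of measure at most $CLt$.
\end{proof}

\begin{lemma}\label{clusters}
Let $f\in\mathcal{F}$ and $0<a<b$. For every sufficiently large $N$ there is $L_0$ such that, for $L\geqslant L_0$,
\[
\Q_N^*(\Omega(f,L))\leqslant\tfrac14N^{1-1/d}(\log N)^{1+\varepsilon}.
\]
\end{lemma}

\begin{proof}
The constants below are independent of $N$ and $L$. Let $q=\lceil(\log N)^{1+\varepsilon/2}\rceil$. Let $\mu_0=\sum_yw_y\delta_y$ be the product Gauss--Legendre rule on $[0,1]^d$ with $q^d$ nodes. Its weights are positive, and it is exact for polynomials of degree less than $q$. By Taylor's formula,
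\begin{equation}\label{gauss}
|\widehat{\mu}(\xi)-\widehat{\mu}_0(\xi)|\leqslant2\,(2\pi e\sqrt d\,|\xi|/q)^q\leqslant2^{1-q}\qquad\text{for }|\xi|\leqslant cq.
\end{equation}

Take a Schwartz probability density whose Fourier transform vanishes for $|\xi|\geqslant1/(2b)$. Restrict it to a large ball, depending on $N$, and normalize. We obtain a compactly supported probability density $\rho$ with
\[
\rho(x)\leqslant C(1+|x|)^{-4d-1},\qquad|\widehat{\rho}(\xi)|\leqslant1/N\quad\text{for }|\xi|\geqslant1/(2b).
\]
Put $\rho_L(x)=L^d\rho(Lx)$ and $\mu_L=\mu_0*\rho_L$.

We first compare $\mu_L$ with $\mu$. Apply (\ref{plancherel}) to $N(\mu_L-\mu)$ and $\Omega(f,L)$, and write $\xi=\tau^{-1}\sigma\eta$. If $|\eta|\geqslant L/2$, then $|\xi|\geqslant L/(2b)$. For large $L$ both $|\widehat{\mu}_L(\xi)|$ and $|\widehat{\mu}(\xi)|$ are then at most $1/N$, so this region contributes at most $C$.

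On $|\eta|<L/2$, Lemma \ref{stripes} allows us to replace $\widehat{\chi}_L$ by $\widehat{f}$ as $L\to\infty$. Moreover $\widehat{\mu}_L\to\widehat{\mu}_0$ pointwise and boundedly. By (\ref{gauss}) and (\ref{gevrey}), the upper limit of the contribution of this region is at most
\[
CN^2\big(4^{-q}+e^{-cq^p}\big).
\]
This is less than $1$ for large $N$, because $q^p/\log N\to\infty$. Hence, for large $L$,
\begin{equation}\label{mismatch}
N^2\int_a^b\int_{SO(d)}\int_{\R^d}|(\mu_L-\mu)(x+\tau\sigma\Omega(f,L))|^2dx\,d\sigma\,d\tau\leqslant C.
\end{equation}

Next we apply Lemma \ref{sampling} to $\mu_L$. Write $L=2^j$. If $Q$ is a dyadic cube of generation $j+i$ with $i\geqslant0$, then
\[
\int_Q\rho_L(x-y)\,dx\leqslant C2^{-di}(1+L\operatorname{dist}(y,Q))^{-4d-1}.
\]
The sum over $Q$ of the fourth roots of these numbers is at most $C2^{3di/4}$. Since $\min\{1,u\}\leqslant u^{1/4}$ and $\sum_yw_y^{1/4}\leqslant q^{3d/4}$, we obtain
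\[
M_{j+i}\leqslant CN^{1/4}(q2^i)^{3d/4}.
\]
Let $H\geqslant0$ be the integer with $2^H\leqslant N^{1/d}/q<2^{H+1}$. Then $M_{j+i}\leqslant CN2^{-3d(H-i)/4}$. By Lemma \ref{stripes} we have $\omega_L\leqslant C$ and $\omega_L(2^{-j-i})\leqslant C2^{-i}$. So Lemma \ref{sampling}, with $K=j+H$, provides $N$ points whose quadratic discrepancy relative to $\mu_L$ is at most
\[
CN\sum_{i=0}^H2^{-3d(H-i)/4}2^{-i}\leqslant CN2^{-H}\leqslant CqN^{1-1/d}.
\]
Here we used $3d/4>1$. Together with (\ref{mismatch}) this gives $\Q_N^*(\Omega(f,L))\leqslant CqN^{1-1/d}$, which is enough for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $g=\phi/(2\max\phi)\in\mathcal{F}$, let $c_g=\int g(1-g)>0$, and let $v=1+|B|$. Start with $f_1=g$. Given $f_n\in\mathcal{F}$, we use the range of dilations $[1/(n+1),n+1]$ and make four choices in turn. Conditions involving the index $n-1$ are omitted when $n=1$.

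First choose $N_n>N_{n-1}$ large enough for Lemma \ref{clusters} to apply to $f_n$.

Second, choose $\theta_n\in(0,1)$ with $\theta_n\leqslant\theta_{n-1}/2$ and $32v\theta_n\leqslant c_g\theta_{n-1}$. We also require that changing a set on a set of measure at most $4v\theta_n$ changes $\Q_{N_n}^{1/2}$ by at most $1$. This is possible because, by Minkowski's inequality, the change is at most $2N_n((b-a)b^d\,4v\theta_n)^{1/2}$.

Third, choose $L_n>L_{n-1}$ so large that $\psi(1/L_n)\leqslant c_g\theta_n/4$, and that $\Omega_n=\Omega(f_n,L_n)$ satisfies the conclusion of Lemma \ref{clusters} with $N=N_n$, together with
\begin{gather}
|\Omega_n\sd\Omega_{n-1}|\leqslant2v\theta_{n-1},\label{close}\\
\sup_{0\leqslant u\leqslant1/L_n}|(ue_1+\Omega_n)\sd\Omega_n|\geqslant c_g\theta_{n-1}/2.\label{osc}
\end{gather}

Fourth, put
\[
f_{n+1}=(1-\theta_n)\,\chi_{\Omega_n}*\phi_\delta+\theta_ng,
\]
with $\delta$ so small that $f_{n+1}\in\mathcal{F}$ and $\|f_{n+1}-\chi_{\Omega_n}\|_1\leqslant v\theta_n$.

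Let us check that (\ref{close}) and (\ref{osc}) can be met at the next stage. By weak convergence, as $L\to\infty$,
\[
|\Omega(f_{n+1},L)\sd\Omega_n|\to\int f_{n+1}(1-\chi_{\Omega_n})+(1-f_{n+1})\chi_{\Omega_n}=\|f_{n+1}-\chi_{\Omega_n}\|_1.
\]
This gives (\ref{close}). By concavity $\int f_{n+1}(1-f_{n+1})\geqslant c_g\theta_n$, so (\ref{osc}) follows from part 2) of Lemma \ref{stripes}.

By (\ref{close}), the functions $\chi_{\Omega_n}$ converge in $L^1$ to the characteristic function of a Borel set $\Omega\subset B$, and $|\Omega\sd\Omega_n|\leqslant4v\theta_n$. If $1/L_n\leqslant t\leqslant1/L_{n-1}$, then (\ref{osc}) gives
\[
\sup_{0\leqslant u\leqslant t}|(ue_1+\Omega)\sd\Omega|\geqslant\frac{c_g\theta_{n-1}}{2}-8v\theta_n\geqslant\frac{c_g\theta_{n-1}}{4}\geqslant\psi(t).
\]
This proves (\ref{rough}), and in particular $|\Omega|>0$. Finally, any given $[a,b]$ is contained in $[1/(n+1),n+1]$ for large $n$, and then
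\[
\Q_{N_n}^*(\Omega)^{1/2}\leqslant\tfrac12\big(N_n^{1-1/d}(\log N_n)^{1+\varepsilon}\big)^{1/2}+1.
\]
For large $n$ this is the required estimate.
\end{proof}

\end{document}
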